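\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\isomto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
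\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\trop}{trop}

\title{Specialization isomorphisms for the de Jong fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the logarithmic specialization isomorphism predicted by Achinger, Lara and Youcis: for a generalized strictly semistable formal scheme, the tame de Jong fundamental group of the generic fiber is the logarithmic pro-\'etale fundamental group of the special fiber. Over an algebraically closed field we obtain two further results, neither of which assumes semistable reduction. For a smooth qcqs rigid space, the pro-\'etale fundamental groups of the special fibers of its normalized models stabilize to the unramified de Jong fundamental group. For any connected qcqs rigid space, the de Jong fundamental group which is tame relative to the base field is topologically finitely generated. In residue characteristic zero, the latter is the whole de Jong fundamental group.
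\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean field, with ring of integers $\cO_K$ and residue field $k$ of characteristic exponent $p$. Grothendieck's theory of specialization \cite[Exp.~X]{SGA1} has two parts. The first constructs a homomorphism from the \'etale fundamental group of the generic fiber of a proper $\cO_K$-scheme to that of its special fiber. The second says that, for a smooth scheme and geometric fibers, only wild ramification is lost in the process.

Achinger, Lara and Youcis \cite{ALY} extended the first part to coverings of infinite degree. Let $\mf{X}$ be a formal scheme of finite type over $\cO_K$ with generic fiber $X$. Lifting an \'etale $\mf{X}_k$-scheme to $\mf{X}$ and passing to the generic fiber defines a functor $u$. They showed that $u$ takes the geometric coverings of Bhatt and Scholze \cite{BS} to covering spaces in the sense of de Jong \cite{dJ}. For connected $X$ this gives a homomorphism
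\begin{equation}\label{eq:sp}
    \pi_1^\dJ(X)\to \pi_1^\proet(\mf{X}_k).
\end{equation}
They left the second part open. At the end of their introduction they predicted that, for tame coverings and a semistable model, a logarithmic version of \eqref{eq:sp} should exist and be an isomorphism.

Our first result confirms this. Call a morphism of fs log schemes a \emph{Kummer geometric covering} if it is Kummer \'etale and satisfies the valuative criterion of properness. Tameness is understood in the sense of H\"ubner \cite{Hubner}.

\begin{thm}[See Theorem~\ref{thm:log}]\label{intro:log}
Suppose that $K$ is discretely valued, and let $\mf{X}$ be a quasi-compact generalized strictly semistable formal scheme over $\cO_K$. Then Kummer geometric coverings of the log special fiber $\mf{X}_k^{\log}$ are equivalent to tame de Jong coverings of $X=\mf{X}_\eta$. If $X$ is connected, then
\[
    \pi_1^{\dJ,\tm}(X)\isomto \pi_1^\proet(\mf{X}_k^{\log}).
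\]
\end{thm}

\begin{example}[Tate curve]
Let $k$ be algebraically closed and let $X=\mb{G}_m^{\rm an}/q^{\mb{Z}}$, where $q$ has valuation $n\geqslant 3$. The special fiber of the minimal regular model is an $n$-gon. Its finite Kummer coverings are generated on each component by prime-to-$p$ roots of the coordinate and of a uniformizer. The theorem gives $\pi_1^{\dJ,\tm}(X)\simeq \widehat{\mb{Z}}'(1)^2\rtimes \mb{Z}$, where $\mb{Z}$ acts through $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. The map \eqref{eq:sp} retains only the quotient $\mb{Z}$.
\end{example}

Semistable models are not known to exist in general. We can nevertheless identify the target of \eqref{eq:sp} for all sufficiently fine models of any smooth space. Call a de Jong covering \emph{unramified} if inertia acts trivially on its fiber at every point of the adic space $X$.

\begin{thm}[See Theorem~\ref{thm:stable}]\label{intro:stable}
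Suppose that $K$ is algebraically closed, and let $X$ be a connected smooth qcqs rigid $K$-space. There is a formal model $\mf{X}_0$ of $X$ such that, for every $\eta$-normal model $\mf{X}$ dominating $\mf{X}_0$, the map \eqref{eq:sp} induces an isomorphism
\[
    \pi_1^{\dJ,\ur}(X)\isomto \pi_1^\proet(\mf{X}_k).
\]
In particular, neither $\pi_1^\proet(\mf{X}_k)$ nor $\pi_1^\et(\mf{X}_k)$ depends on such an $\mf{X}$.
\end{thm}

For one finite covering at a time, suitable models can be found by a limit argument; compare \cite{Hubner,HT}. Here a single model serves for all coverings, finite or not.

The third result is a finiteness theorem. The full de Jong group can be enormous: Howe \cite{Howe} showed that for a large enough algebraically closed $K/\mb{Q}_p$, the group $\pi_1^\dJ(\mb{P}^1_K)$ has no countable dense subgroup. On the other hand, Achinger, H\"ubner, Lara and Stix \cite{AHLS} proved that the profinite group classifying finite coverings which are \emph{tame relative to $K$} is topologically finitely generated. Their condition adds tameness at the boundary, and it is the same as tameness when $X$ is proper. We extend their theorem to coverings of arbitrary degree.

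\begin{thm}[See Theorem~\ref{thm:fg}]\label{intro:fg}
Suppose that $K$ is algebraically closed, and let $X$ be a connected qcqs rigid $K$-space, possibly singular. Then $\pi_1^{\dJ,\tm}(X/K)$ is topologically finitely generated.
\end{thm}

\begin{cor}\label{intro:char0}
If moreover $k$ has characteristic zero, then $\pi_1^\dJ(X)$ is topologically finitely generated.
\end{cor}

For finite coverings, Theorem~\ref{intro:log} is a form of the logarithmic Abhyankar lemma; see \cite{Illusie}, \cite[Remark~4.15]{ALY} and, over non-discretely valued fields, \cite{AHLS}. Lepage \cite{Lepage} described the prime-to-$p$ tempered fundamental group in terms of the log special fiber. These results start from a finite covering. A de Jong covering is only assumed to break into finite pieces on small open sets which depend on it, and it need not do so \'etale locally on the model \cite[Remark~3.9]{ALY}. In \cite[Theorem~4.14]{ALY} this is handled by adapting the model to the covering, under the assumption that semistable models are cofinal. We have to work on a model fixed in advance.

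All three theorems rest on the following statement (Theorem~\ref{thm:tube}). Let $Z$ be an irreducible component of a semistable special fiber. Then any section of a tame de Jong covering at the point lying over the generic point of $Z$ extends to the whole tube of $Z$. We first prove the analogous statement for discs and annuli. We then carry a section from a vertex along the faces of the skeleton, and from the skeleton to the tube using the torus action which underlies Berkovich's retraction \cite{Ber99}. To leave the semistable case we use the uniformization theorems of Temkin and Gabber, as is done in \cite{AHLS}.

Wild ramification is beyond these methods. In particular, we do not settle the question, recorded in \cite{AHLS}, whether the full \'etale fundamental group of a proper rigid space is topologically finitely generated.

\subsection*{Notation and Conventions}
\begin{itemize}
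\item Rigid $K$-spaces are taut adic spaces locally of finite type over $K$, and qcqs means quasi-compact and quasi-separated. We write $[X]$ for the Berkovich space of $X$ and $\cH(x)$ for completed residue fields. We identify open subsets of $[X]$ with overconvergent open subspaces of $X$.
\item A \emph{de Jong covering} is a morphism $Y\to X$ which, locally on $[X]$, is a disjoint union of finite \'etale morphisms. If $X$ is connected, every connected component of $Y$ surjects onto $X$.
\item Models are admissible formal schemes. If $\mf{X}$ is a model of $X$ and $Z\subseteq\mf{X}_k$ is closed, the \emph{tube} $T(Z)$ is the open subset $\spe^{-1}(Z)$ of $[X]$. Preimages of open subsets are closed in $[X]$.
\item A model is \emph{$\eta$-normal} if it is integrally closed in its generic fiber. This property passes to \'etale formal schemes over it, and implies that every clopen subset of the generic fiber comes from a clopen subset of the model \cite[Lemma~A.3, Corollary~A.16]{ALY}.
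\item $\Cov_S$ denotes the category of geometric coverings of a scheme $S$, that is, of \'etale $S$-schemes satisfying the valuative criterion of properness.
\item Base points are usually omitted. References to \cite{ALY} follow the numbering of the arXiv version.
\end{itemize}

\section{Sections of tame coverings}

In this section we fix the notions of tameness and study sections over products of discs and annuli.

\subsection{Tame and unramified coverings}

Let $Y\to X$ be a de Jong covering and let $x\in[X]$. The absolute Galois group of $\cH(x)$ acts on the geometric fiber of $Y$ at $x$. Each valuation ring $V$ with $\cO_K\subseteq V\subseteq \cO_{\cH(x)}$ determines an inertia subgroup and a wild inertia subgroup, up to conjugacy. Every point of the adic space $X$ gives such a pair $(x,V)$.

\begin{definition}[cf.\ \cite{Hubner,AHLS}]
The covering $Y\to X$ is \emph{unramified} (resp.\ \emph{tame}) if inertia (resp.\ wild inertia) acts trivially on the geometric fiber at every point of $X$. It is \emph{tame relative to $K$} if wild inertia acts trivially for every pair $(x,V)$.
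\end{definition}

An extension of valued fields maps (wild) inertia to (wild) inertia, so these conditions are stable under pullback, including extension of the ground field. We denote the three categories by $\Cov_X^\ur$, $\Cov_X^\tm$ and $\Cov^\tm_{X/K}$.

If $X$ is connected, all geometric fiber functors on de Jong coverings are isomorphic \cite[Theorem~2.9]{dJ}. Their automorphism groups on the three categories, with the topology of pointwise convergence, are denoted by
\[
    \pi_1^{\dJ,\ur}(X),\qquad \pi_1^{\dJ,\tm}(X),\qquad \pi_1^{\dJ,\tm}(X/K).
\]
Each category is stable under finite products, clopen subspaces and quotients. Hence each group is the separated completion of $\pi_1^\dJ(X)$ for a coarser group topology \cite[\S7.1]{BS}.

\subsection{The sheaf of sections}

Let $f\colon Y\to X$ be a de Jong covering, and put $n(y)=[\cH(y):\cH(f(y))]$ for $y\in[Y]$. Let $\cF_Y$ be the sheaf of local sections of $f$ on the topological space $[X]$. By \cite[Theorem~3.4.1]{Ber93}, its \'etale space is the open subset $\{n=1\}$ of the Hausdorff space $[Y]$. By a \emph{section of $Y$ over a subset} $A\subseteq[X]$ we mean a section of $\cF_Y|_A$. We use the following facts freely.
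\begin{itemize}
\item Two sections over a connected set which agree at one point are equal.
\item Sections glue along open covers and along finite closed covers. If $[X]$ is paracompact, a section over a closed subset extends to a neighborhood.
\item For a morphism $\varphi\colon X'\to X$, possibly over an extension of $K$, there is a pullback map $\varphi^{-1}\cF_Y\to\cF_{Y_{X'}}$. It is an isomorphism if $\varphi$ induces isomorphisms on completed residue fields, as the inclusion of a fiber of a morphism does.
\end{itemize}

\begin{lem}\label{lem:proper}
Let $\pi\colon A\to B$ be a proper map of locally compact Hausdorff spaces with a continuous section $\sigma$, and let $\cF$ be a sheaf of sets on $A$. If $\Gamma(\pi^{-1}(b),\cF)\to\cF_{\sigma(b)}$ is bijective for all $b\in B$, then every section of $\cF$ over $\sigma(B)$ extends uniquely to $A$.
\end{lem}

\begin{proof}
By proper base change, $\pi_*\cF\to\sigma^{-1}\cF$ is bijective on stalks.
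\end{proof}

\subsection{Discs and annuli}

Let $L$ be a non-archimedean field. For an open subset $\Omega\subseteq[0,\infty)^d$, let $A_L(\Omega)$ be the overconvergent open subspace of $\mb{A}^{d,\rm an}_L$ defined by $(|t_1|,\ldots,|t_d|)\in\Omega$. For $\rho\in\Omega$, the \emph{Gauss point} $\eta_\rho$ is the seminorm $\sum a_\nu t^\nu\mapsto\max|a_\nu|\rho^\nu$. Thus $\eta_0$ is the origin.

\begin{lem}\label{lem:curve}
Let $I$ be an interval which is open in $[0,\infty)$, let $f\colon Y\to A_L(I)$ be a tame de Jong covering, and let $\rho\in I$. Then every section of $Y$ at $\eta_\rho$ extends to $A_L(I)$.
\end{lem}

\begin{proof}
We may assume that $L$ is algebraically closed. Indeed, $\eta_\rho$ has a single preimage over the completed algebraic closure, so the extension obtained there is Galois invariant by uniqueness. Its image is then the preimage of a clopen subspace of $Y$ of degree one over $A_L(I)$.

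We recall the local structure of finite morphisms of smooth curves \cite[\S3]{CTT}. Let $y\in[Y]$ be of type $2$ or $3$. Each branch at $y$ contains an annulus which maps finitely onto an annulus in a branch at $f(y)$. The map is a homeomorphism on skeleta, and its degree is the value of $n$ along the skeleton. For type $3$ this degree is $n(y)$. For type $2$ it is the ramification index, at the point corresponding to the branch, of the map of residue curves $C_y\to\mb{P}^1$.

Now we use tameness. At points of type $1$ or $4$ we have $n=1$, because the field $\cH(f(y))$ has divisible value group and algebraically closed residue field. For $y$ of type $2$, every closed point of $\mb{P}^1$ gives a rank two point of $A_L(I)$. Hence $C_y\to\mb{P}^1$ is separable of degree $n(y)$ and tamely ramified everywhere. By the Riemann--Hurwitz formula, if $n(y)>1$ it has at least two branch points, and if it has exactly two then it is totally ramified over both.

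Suppose that $0\in I$. We claim that the closed set $R=\{n>1\}\subseteq[Y]$ is empty. At each point of $[A_L(I)]$ only one branch points towards infinity. So every $y\in R$ is the starting point of an arc in $R$ which maps homeomorphically onto an arc leading away from infinity. Choose a maximal such arc, closed or half-open, by Zorn's lemma. Its image is a decreasing chain of discs and converges to a point $x$. A final segment of the arc lies in one finite covering of a neighborhood of $x$, so the arc converges to a point of $R$ over $x$. It can therefore be prolonged, which is a contradiction. Thus $R=\emptyset$ and $f$ is a topological covering. As $[A_L(I)]$ is a tree, $Y$ is a disjoint union of copies of $A_L(I)$.

Suppose that $0\notin I$, and let $\Sigma=\{\eta_\rho:\rho\in I\}$. The complement of $\Sigma$ is a disjoint union of open discs, on each of which $Y$ splits by the first case. So at a point $y$ over $\Sigma$, ramification can occur only over the two branches along $\Sigma$. Above each of them there is then a single branch, of degree $n(y)$. It follows that $f^{-1}(\Sigma)\to\Sigma$ is a topological covering on which $n$ is locally constant. The given section therefore extends over $\Sigma$.

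To finish, apply Lemma~\ref{lem:proper} to $|t|\colon[A_L(I)]\to I$. A fiber consists of a Gauss point and the open discs attached to it. A section at the Gauss point is defined on a connected neighborhood in the fiber. This neighborhood meets each disc in a non-empty connected set, so the section extends uniquely over each disc.
\end{proof}

\begin{prop}\label{prop:box}
Let $Y\to A_L(\Omega)$ be a tame de Jong covering. If $\Omega$ is a product of intervals, then every section of $Y$ at a Gauss point extends to $A_L(\Omega)$. For any $\Omega$, the restriction of $\cF_Y$ to the set of Gauss points is locally constant.
\end{prop}

\begin{proof}
The second assertion follows from the first, which we prove by induction on $d$. Write $\Omega=\Omega'\times I$ and $\rho=(\rho',\rho_d)$, and let $s$ be a section at $\eta_\rho$. The fiber of $t_d$ over $\eta_{\rho_d}$ is $A_{L'}(\Omega')$ with $L'=\cH(\eta_{\rho_d})$. By induction, $s$ extends over this fiber.

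For $x\in[A_L(\Omega')]$, let $\sigma(x)$ be the Gauss point of radius $\rho_d$ of $A_{\cH(x)}(I)$. Then $\sigma$ is a continuous section of $[A_L(\Omega)]\to[A_L(\Omega')]$ through $\eta_\rho$, and its image lies in the fiber above. So $s$ is defined on the image of $\sigma$. Let $J\subseteq I$ be a compact interval containing $\rho_d$. The projection $\{|t_d|\in J\}\to[A_L(\Omega')]$ is proper with connected fibers. By Lemma~\ref{lem:curve} over the fields $\cH(x)$, it satisfies the hypothesis of Lemma~\ref{lem:proper}. Hence $s$ extends over $\{|t_d|\in J\}$, and these extensions glue as $J$ grows.
\end{proof}

\section{Coverings of tubes}\label{s:tubes}

\subsection{Statement of the result}

We consider quasi-compact formal schemes $\mf{X}$ which Zariski locally admit an \'etale map to
\begin{equation}\label{eq:model}
    \Spf\left(\cO_K\langle x_1,\ldots,x_n\rangle/(x_1^{m_1}\cdots x_n^{m_n}-\varpi)\right),
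\end{equation}
where the $m_i\geqslant0$ are not all zero. If $K$ is discretely valued and $\varpi$ is a uniformizer, $\mf{X}$ is called \emph{generalized strictly semistable (gss)}. If $K$ is arbitrary, $0<|\varpi|<1$ and all $m_i\leqslant1$, it is called \emph{strictly semistable}; here $\varpi$ may depend on the open subset. In both cases $\mf{X}$ is $\eta$-normal \cite[Lemma~A.2]{ALY}.

Let $Z$ be an irreducible component of $\mf{X}_k$. We will see in Lemma~\ref{lem:skeleton} that exactly one point $\eta_Z\in[\mf{X}_\eta]$ specializes to the generic point of $Z$, and that $\cH(\eta_Z)$ has residue field $k(Z)$.

\begin{thm}\label{thm:tube}
Let $\mf{X}$ be gss or strictly semistable, let $Z$ be an irreducible component of $\mf{X}_k$, and let $Y\to T(Z)$ be a tame de Jong covering.
\begin{enumerate}[(a)]
\item Every section of $Y$ at $\eta_Z$ extends uniquely to $T(Z)$.
\item $Y$ is a disjoint union of finite \'etale coverings of $T(Z)$.
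\end{enumerate}
\end{thm}

Tameness cannot be dropped. The projective line is the tube of its irreducible special fiber, and over $\mb{C}_p$ it has connected de Jong coverings of infinite degree \cite{dJ}.

\subsection{Charts and their skeleta}

A \emph{chart centered at $z$} is an affine formal scheme $\mf{U}$ with a point $z$ and an \'etale map to \eqref{eq:model} such that, for some $r\geqslant1$:
\begin{itemize}
\item $x_1,\ldots,x_r$ vanish at $z$ and $m_1,\ldots,m_r\geqslant1$, while $x_{r+1},\ldots,x_n$ are invertible on $\mf{U}$;
\item for each non-empty $I\subseteq\{1,\ldots,r\}$, the smooth $k$-scheme $Z_I=V(x_i:i\in I)\subseteq\mf{U}_k$ is irreducible.
\end{itemize}
Every point of $\mf{X}$ has a basis of open neighborhoods which are charts centered at it. Indeed, if $m_j=0$ and $x_j(z)=0$ we replace $x_j$ by $1+x_j$, and then we reorder the coordinates and shrink.

Fix a chart and put $U=\mf{U}_\eta$ and $T_I=T(Z_I)$. Then $T_1=\{|x_1|<1\}$, and we have a proper map
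\[
    \trop=(-\log|x_i|)_{i\leqslant r}\colon T_1\to S=\Big\{\delta\in\mb{R}_{\geqslant0}^r:\ \delta_1>0,\ \sum m_i\delta_i=-\log|\varpi|\Big\}.
\]
The convex set $S$ is the disjoint union of the open faces $S_I=\{\delta:\delta_i>0\Leftrightarrow i\in I\}$ for $I\ni1$. The face $S_{\{1\}}$ is a single vertex $v$. Let $\varphi=(x_2,\ldots,x_n)\colon U\to\mb{G}_m^{n-1,\rm an}$, and let $\Sigma\subseteq T_1$ be the closed set of points which $\varphi$ maps to Gauss points.

\begin{lem}\label{lem:skeleton}
The map $\trop\colon\Sigma\to S$ is a homeomorphism. The point over $v$ is the only point $\eta_{Z_1}$ over the generic point of $Z_1$, and $\cH(\eta_{Z_1})$ has residue field $k(Z_1)$. For a tame de Jong covering $Y\to T_1$, the sheaf $\cF_Y|_\Sigma$ is constant over each open face of $S$.
\end{lem}

\begin{proof}
Fix $I\ni1$, and let $B_I\subseteq T_1$ be the preimage of the generic point of $Z_I$. It is the locus where $|x_i|<1$ for $i\in I$ and $(x_j)_{j\notin I}$ is the Gauss point of radius one. In particular, it contains $\Sigma\cap\trop^{-1}(S_I)$.

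Let $F_0$ be the completed residue field of this Gauss point. Then $B_I$ is an $F_0$-analytic space, open in a fiber of $(x_j)_{j\notin I}$. It is the generic fiber of the formal scheme obtained from $\mf{U}$ by base change along $\cO_K\langle x_j:j\notin I\rangle\to\cO_{F_0}$ and completion along $(x_i)_{i\in I}$. The corresponding completion of \eqref{eq:model} has a single point, so an \'etale map to it is determined by the residue extension. Let $F/F_0$ be the finite unramified extension with residue field $k(Z_I)$. We conclude that $B_I$ is the subspace
\[
    \prod_{i\in I}x_i^{m_i}=\varpi',\qquad \text{where }\varpi'=\varpi\prod_{j\notin I}x_j^{-m_j}\in F_0,
\]
of the open unit polydisc over $F$.

Let $e=\gcd(m_i:i\in I)$. Either $e=1$ or $\varpi'$ is a uniformizer of $F$. So $F'=F[T]/(T^e-\varpi')$ is a field with residue field $k(Z_I)$. Completing $(m_i/e)_{i\in I}$ to a basis of $\mb{Z}^I$ gives monomial coordinates in which $B_I=A_{F'}(\Omega)$, for an open set $\Omega\subseteq(0,\infty)^{|I|-1}$ homeomorphic to $S_I$.

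In these coordinates, $(x_i)_{i\in I\setminus\{1\}}$ is an isogeny of tori followed by a translation. Isogenies, translations and finite extensions of the ground field all preserve and reflect the property of being a Gauss point. Hence $\Sigma\cap B_I$ is the set of Gauss points of $A_{F'}(\Omega)$. It follows that the proper map $\Sigma\to S$ is bijective, and so is a homeomorphism. The case $I=\{1\}$ gives the second assertion. The third follows from Proposition~\ref{prop:box} and the convexity of $S_I$.
\end{proof}

Next we move the points of $T_1$ towards $\Sigma$, following \cite[\S5]{Ber99}. Let $D$ be the open unit polydisc with coordinates $g_j-1$ for $2\leqslant j\leqslant n$. It is the generic fiber of $\mf{D}=\Spf(\cO_K\llbracket g_2-1,\ldots,g_n-1\rrbracket)$. The formulas
\[
    x_1\mapsto x_1\prod_{j\geqslant2}g_j^{-m_j},\qquad x_j\mapsto g_j^{m_1}x_j\quad(j\geqslant2)
\]
define an action of $\mf{D}$ on \eqref{eq:model}. By \'etaleness it lifts uniquely to a morphism $\mf{D}\times\mf{U}\to\mf{U}$ which is the identity for $g=1$. Let $a\colon D\times U\to U$ be its generic fiber.

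For $x\in[U]$ and $t\in[0,1)$, let $\sigma_t(x)$ be the Gauss point of radius $(t,\ldots,t)$ in $D_{\cH(x)}$, and put $h_t(x)=a(\sigma_t(x))$. Then $h_t(x)$ is continuous in $(x,t)$, the map $h_0$ is the identity, and $h_t$ preserves each $|x_i|$.

\begin{lem}\label{lem:flow}
\leavevmode
\begin{enumerate}[(a)]
\item Each $h_t$ fixes $\Sigma$ pointwise.
\item Let $B=\trop^{-1}(S')$ with $S'\subseteq S$ compact, and let $N$ be an open neighborhood of $\Sigma\cap B$. Then $h_t(B)\subseteq N$ for $t$ close to $1$.
\item The preimage under $\trop$ of a connected subset of $S$ is connected. Each tube $T_I$ is non-empty and connected.
\end{enumerate}
\end{lem}

\begin{proof}
For $f=\sum a_\nu x^\nu\in K[x_2,\ldots,x_n]$, expand $f(g^{m_1}x)=\sum_\mu f_\mu(x)(g-1)^\mu$. Then
\[
    |f(h_t(x))|=\max_\mu|f_\mu(x)|\,t^{|\mu|}.
\]
The right side is continuous and non-decreasing in $t\in[0,1]$, and continuous jointly in $(x,t)$. At $t=0$ it is $|f(x)|$. At $t=1$ it is the Gauss norm of a polynomial in $g$, namely $\max_\nu|a_\nu x^\nu(x)|$. So $\varphi\circ h_t$ extends continuously to $t=1$, where it takes values in the Gauss points. If $x\in\Sigma$, then $\varphi(h_t(x))$ is constant, and (a) follows from Lemma~\ref{lem:skeleton}.

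In (b), the set $\varphi(B\setminus N)$ is compact and contains no Gauss point. Since $B$ is compact, $\varphi(h_t(B))$ avoids this set for $t$ close to $1$. As $h_t(B)\subseteq B$, this proves (b).

By (b), each point of a fiber of $\trop$ is joined by a path in that fiber to any neighborhood of the point of $\Sigma$ in it. So the fibers are connected. Since $\trop$ has a continuous section, the first part of (c) follows. For the second, renumber the coordinates so that $1\in I$. Then $T_I$ is the preimage of a non-empty convex set.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
(a) Cover $Z$ by finitely many charts $\mf{U}_\alpha$ centered at points of $Z$. The sets $\spe^{-1}(Z\cap\mf{U}_\alpha)$ form a finite closed cover of $T(Z)$. For every non-empty open $Z'\subseteq Z$, the set $\spe^{-1}(Z')$ is a union of tubes in charts, all of which are connected and contain $\eta_Z$. It is therefore connected. This gives uniqueness, and it shows that extensions over the individual charts glue. We may thus assume that $\mf{X}=\mf{U}$ is a chart and that $Z=Z_1$. Let $s$ be a section at $\eta_Z$.

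We first extend $s$ over $\Sigma$, which we identify with $S$. Put $c(\delta,\lambda)=(1-\lambda)v+\lambda\delta$. For small $\varepsilon>0$, the germ $s$ is defined on $c(S\times\{\varepsilon\})$. For fixed $\delta$, the path $c(\{\delta\}\times[\varepsilon,1])$ stays in one open face, so $c^{-1}\cF_Y$ is constant on $\{\delta\}\times[\varepsilon,1]$ by Lemma~\ref{lem:skeleton}. Lemma~\ref{lem:proper} extends $c^*s$ from $S\times\{\varepsilon\}$ to $S\times[\varepsilon,1]$. Its restriction to $S\times\{1\}$ is a section over $\Sigma$ with the given value at $v$. As $T_1$ is paracompact, this section extends to an open neighborhood $N$ of $\Sigma$. We still call it $s$.

Let $S'\subseteq S$ be compact and convex with $v\in S'$, and put $B=\trop^{-1}(S')$. By Lemma~\ref{lem:flow}(b) we can choose $t<1$ with $h_t(B)\subseteq N$. The pullback $a^*Y$ is a tame de Jong covering of $D\times T_1$, and $a^*s$ is a section of it over $a^{-1}(N)\supseteq\sigma_t(B)$.

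Let $B_t\subseteq[D\times T_1]$ be the set of points over $B$ with $|g_j-1|\leqslant t$ for all $j$. The map $B_t\to B$ is proper, and its fibers are closed polydiscs in the open polydiscs $D_{\cH(x)}$. By Proposition~\ref{prop:box} and Lemma~\ref{lem:proper}, the restriction of $a^*s$ to $\sigma_t(B)$ extends to a section $s'$ over $B_t$. Restricting $s'$ to $g=1$ gives a section $s_B$ of $Y$ over $B$.

By Lemma~\ref{lem:flow}(a), the segment $\{\sigma_\lambda(\eta_Z):0\leqslant\lambda\leqslant t\}$ lies in $a^{-1}(N)$. On it, $s'$ and $a^*s$ agree for $\lambda=t$, and hence for $\lambda=0$. So $s_B$ has the given value at $\eta_Z$. The sets $B$ are connected and their interiors exhaust $T_1$, so the sections $s_B$ glue.

(b) For $d\geqslant1$, let $Y^{(d)}$ be the quotient by the symmetric group of the complement of all diagonals in the $d$-fold fiber power of $Y$. This is a de Jong covering, as one sees locally on $T(Z)$. Its geometric fibers consist of the $d$-element subsets of those of $Y$, so it is tame.

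A point $y$ over $\eta_Z$ with $n(y)=d$ gives a section of $Y^{(d)}$ at $\eta_Z$. By (a) this section extends to $T(Z)$, so $y$ lies in a clopen subspace of $Y$ which is finite \'etale of degree $d$ over $T(Z)$. Every connected component of $Y$ meets the fiber over $\eta_Z$, and is therefore finite over $T(Z)$.
\end{proof}

\section{The logarithmic specialization map}

\subsection{Statement of the main result}

Let $\mf{X}$ be gss, with generic fiber $X$. We give it the log structure $\cO_\mf{X}\cap\cO_\mf{X}[1/\varpi]^\times$, which on a chart is generated by $x_1,\ldots,x_r$. Let $\mf{X}_k^{\log}$ be the special fiber with the induced log structure.

We refer to \cite{Illusie} for Kummer \'etale morphisms. \'Etale locally, a Kummer \'etale formal scheme over $\mf{X}$ has the form
\begin{equation}\label{eq:kummer}
    \Spf\left(A\otimes_{\mb{Z}[\mb{N}^r]}\mb{Z}[Q]\right)\to\Spf(A),
\end{equation}
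where $\mb{N}^r\to Q$ is a Kummer homomorphism of fs monoids of index prime to $p$. Such a formal scheme is admissible and normal \cite[Lemma~4.9]{ALY}, hence $\eta$-normal. Its log structure is again the one defined by the generic fiber \cite[Theorem~11.6]{Kato}, and this generic fiber is \'etale over $X$.

Kummer \'etale morphisms lift uniquely along strict nilpotent thickenings. Lifting to $\mf{X}$ and taking the generic fiber therefore extends $u$ to Kummer \'etale log schemes over $\mf{X}_k^{\log}$. Let $\Cov^{\log}_{\mf{X}_k}$ be the category of Kummer geometric coverings of $\mf{X}_k^{\log}$.

\begin{thm}\label{thm:log}
The functor $u$ induces equivalences
\[
    \Cov^{\log}_{\mf{X}_k}\isomto\Cov^\tm_X\qquad\text{and}\qquad\Cov_{\mf{X}_k}\isomto\Cov^\ur_X.
\]
\end{thm}

To pass to fundamental groups, take a morphism $\Spf(\cO_L)\to\mf{X}$ with $L$ algebraically closed. It gives a geometric point of $X$ and, through the monoid $\cO_L\setminus\{0\}$, a log geometric point of $\mf{X}_k^{\log}$. The fibers of $u(Y)$ and of $Y$ at these points are both identified with the set of lifts of $\Spf(\cO_L)$. Define $\pi_1^\proet(\mf{X}_k^{\log})$ as the automorphism group of this fiber functor on $\Cov^{\log}_{\mf{X}_k}$. Theorem~\ref{thm:log} then gives the isomorphism in Theorem~\ref{intro:log}.

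\subsection{Models from sections}

\begin{lem}\label{lem:ff}
Let $\mf{Y}_1$ and $\mf{Y}_2$ be separated and Kummer \'etale over a gss formal scheme $\mf{X}$, or separated and \'etale over an $\eta$-normal $\mf{X}$. Every $\mf{X}_\eta$-morphism $\mf{Y}_{1,\eta}\to\mf{Y}_{2,\eta}$ extends uniquely to an $\mf{X}$-morphism $\mf{Y}_1\to\mf{Y}_2$. If the former is an open immersion (resp.\ an isomorphism), so is the latter.
\end{lem}

\begin{proof}
In the first case we take fiber products in the fs category. All fiber products below are then $\eta$-normal.

Suppose that a morphism $\mf{Y}_1\to\mf{Y}_2$ is an open immersion on generic fibers. Its diagonal is a clopen immersion whose complement has empty generic fiber, so it is a monomorphism. A Kummer \'etale monomorphism is strict, because a point at which the characteristic groups have index $e$ contributes $e$ elements to a log geometric fiber. It is therefore an open immersion. If it is surjective on generic fibers, then it is surjective, since specialization maps are.

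Now the graph of a morphism of generic fibers is clopen in $(\mf{Y}_1\times_\mf{X}\mf{Y}_2)_\eta$. It comes from a clopen formal subscheme, which maps isomorphically to $\mf{Y}_1$ by the previous paragraph. This gives existence and uniqueness.
\end{proof}

\begin{definition}
Let $\mf{X}$ be a model of $X$. An \'etale $X$-space $Y$ \emph{has enough sections over $\mf{X}$} if it is covered by the images of the $X$-morphisms $\mf{V}_\eta\to Y$ with $\mf{V}$ \'etale over $\mf{X}$.
\end{definition}

This condition is \'etale local on $\mf{X}$ and stable under pullback along any morphism of admissible formal schemes.

\begin{lem}\label{lem:represent}
Let $\mf{X}$ be a quasi-compact $\eta$-normal model of $X$, and let $Y\to X$ be a de Jong covering. The functor $\mf{V}\mapsto\Hom_X(\mf{V}_\eta,Y)$ on \'etale formal $\mf{X}$-schemes is represented by a separated \'etale $\mf{Y}\to\mf{X}$, and $\mf{Y}_\eta\to Y$ is an open immersion. If $Y$ has enough sections over $\mf{X}$, then $\mf{Y}_\eta=Y$ and $\mf{Y}_k\to\mf{X}_k$ is a geometric covering.
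\end{lem}

\begin{proof}
The functor is a sheaf on the small \'etale site of $\mf{X}_k$, so it is represented by an algebraic space \'etale over $\mf{X}_k$. Two sections over $\mf{V}_\eta$ agree on a clopen subspace, which comes from a clopen subset of $\mf{V}$. Hence this algebraic space is separated over $\mf{X}_k$, and so it is a scheme \cite[Tag~03XX]{Stacks}. Let $\mf{Y}$ be its lift to $\mf{X}$.

The two tautological sections over $(\mf{Y}\times_\mf{X}\mf{Y})_\eta$ agree exactly on the diagonal. So the \'etale map $\mf{Y}_\eta\to Y$ is a monomorphism, and hence an open immersion. It is surjective if $Y$ has enough sections. In that case $\mf{Y}_k$ is a geometric covering by \cite[Corollary~3.8]{ALY}.
\end{proof}

For a chart $\mf{U}$ of a gss formal scheme and an integer $N\geqslant1$ prime to $p$, let $\mf{U}_N\to\mf{U}$ be obtained by adjoining $N$-th roots of $x_1,\ldots,x_r$. It is again gss, with these roots as the first $r$ coordinates.

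\begin{prop}\label{prop:enough}
Let $Y$ be a de Jong covering of $X=\mf{X}_\eta$.
\begin{enumerate}[(a)]
\item If $\mf{X}$ is gss or strictly semistable and $Y$ is unramified, then $Y$ has enough sections over $\mf{X}$.
\item If $\mf{X}$ is gss and $Y$ is tame, then $Y$ is covered by the images of the $X$-morphisms $\mf{V}_\eta\to Y$, where $\mf{V}$ is \'etale over $\mf{U}_N$ for some chart $\mf{U}\subseteq\mf{X}$ and some $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in Y$ lie over $x\in X$. We may replace $\mf{X}$ by a chart $\mf{U}$ centered at $\spe(x)$. By \emph{localizing} we mean replacing $(\mf{U},x,y)$ by $(\mf{V},x',y')$, where $\mf{V}$ is \'etale over some $\mf{U}_N$, the points $x'$ and $y'$ lift $x$ and $y$, and $\mf{V}$ is a chart centered at $\spe(x')$. In case (a) we allow only $N=1$. We must show that, after localizing, there is a section of $Y$ through $y$.

We claim that any clopen $W\subseteq Y_{T_i}$ which is finite over $T_i$ splits after localizing. We may take $i=1$. Put $Z=Z_1$. By Theorem~\ref{thm:tube}(a), it suffices to split the fiber of $W$ at $\eta_Z$. Composing the valuation $\eta_Z$ with the valuation of a prime divisor of $Z$ gives a point of the adic space $T_1$, and we will use the hypothesis on $Y$ at these points.

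In case (a), the fiber at $\eta_Z$ consists of unramified extensions of $\cH(\eta_Z)$, and their residue extensions are unramified along every prime divisor of $Z$. By purity on the smooth scheme $Z$, they come from a finite \'etale $Z$-scheme. This splits over an \'etale neighborhood of $\spe(x)$ in $Z$. After shrinking, such a neighborhood is induced by an \'etale neighborhood in $\mf{U}$, which proves the claim.

In case (b), $x_1$ is a uniformizer of $\cH(\eta_Z)$. By Abhyankar's lemma we can localize so that $W$ is unramified at $\eta_Z$. The residue extensions are tamely ramified along the divisors $Z\cap Z_j$, which are cut out by the $x_j$ for $2\leqslant j\leqslant r$. After a second localization they are unramified there. For the other divisors, let $\Spf(A)\subseteq\mf{U}$ be the locus where $x_2\cdots x_r$ is invertible. Its generic fiber lies in $T_1$, so $W$ gives a finite \'etale $A[1/\varpi]$-algebra. This algebra is unramified at the only height one prime containing $\varpi$. As $A$ is regular, it extends to a finite \'etale $A$-algebra by Zariski--Nagata purity. So the residue extensions are unramified along all prime divisors of $Z$, and we conclude as in case (a).

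The tubes $T_1,\ldots,T_r$ cover $\mf{U}_\eta$, and we may assume that $x\in T_1$. By Theorem~\ref{thm:tube}(b) and the claim, after localizing there is a section $s_1$ over $T_1$ through $y$. For $i\geqslant2$ the space $T_1\cap T_i$ is connected, by Lemma~\ref{lem:flow}(c). So $s_1$ maps it into one connected component of $Y_{T_i}$, which is finite over $T_i$. Localize again so that these components split. Then $s_1|_{T_1\cap T_i}$ extends to a section $s_i$ over $T_i$. All the $s_i$ agree on the non-empty set $T_1\cap\cdots\cap T_r$, and hence on the connected sets $T_i\cap T_j$. They glue to the required section.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $\mf{Y}\to\mf{X}$ be the lift of a Kummer geometric covering. We first check that $\mf{Y}_\eta$ is a tame de Jong covering. Let $Z$ be an irreducible component of $\mf{X}_k$. By the local form \eqref{eq:kummer} and \cite[Corollary~4.10]{ALY}, the scheme $(\mf{Y}_Z)_{\rm red}$ is normal, and each of its connected components $V$ dominates $Z$. Since $V\to Z$ is separated and locally quasi-finite, Zariski's main theorem identifies $V$ with an open subscheme of the normalization of $Z$ in $k(V)$. So $V$ is of finite type, hence proper over $Z$, and hence finite. The criterion \cite[Proposition~3.4]{ALY} says that such a decomposition over every $Z$ makes $\mf{Y}_\eta\to X$ a de Jong covering.

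The generic fiber of an \'etale map of formal schemes is unramified at all points. Adjoining prime-to-$p$ roots is tame. So $\mf{Y}_\eta$ is tame, and it is unramified if $\mf{Y}\to\mf{X}$ is \'etale.

Both functors are fully faithful by Lemma~\ref{lem:ff}. The second is essentially surjective by Proposition~\ref{prop:enough}(a) and Lemma~\ref{lem:represent}.

Now let $Y\to X$ be a tame de Jong covering. Fix a chart $\mf{U}$ and an integer $N$ prime to $p$. Let $\mf{Y}_N\to\mf{U}_N$ be the separated \'etale formal scheme which Lemma~\ref{lem:represent} attaches to $Y\times_X\mf{U}_{N,\eta}$. This construction is functorial and commutes with \'etale base change, so the action of $\mu_N^r$ on $\mf{U}_N$ lifts to $\mf{Y}_N$. The quasi-compact open subsets of the special fiber of $\mf{Y}_N$ are quasi-affine, so every orbit lies in an affine open. Hence the quotient $\mf{W}=\mf{Y}_N/\mu_N^r$ exists and is separated over $\mf{U}$. Since $\mf{U}_{N,\eta}\to\mf{U}_\eta$ is a $\mu_N^r$-torsor, $\mf{W}_\eta$ is the open image of $\mf{Y}_{N,\eta}$ in $Y$.

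The map $\mf{W}\to\mf{U}$ is Kummer \'etale. To see this, take a point of $\mf{Y}_N$, and let $I$ be the set of $i$ such that $x_i$ vanishes at it. As $\mf{U}_N$ is finite over $\mf{U}$, after \'etale localization on $\mf{U}$ this point has an open neighborhood obtained from $\mf{U}$ by adjoining $x_i^{1/N}$ for $i\in I$. Near the image of the point, $\mf{W}$ is the quotient of this neighborhood by a subgroup of $\mu_N^I$. The invariants are spanned by monomials, so the quotient has the form \eqref{eq:kummer}.

Letting $\mf{U}$ and $N$ vary, we obtain Kummer \'etale formal schemes $\mf{W}_\alpha$ whose generic fibers $Y_\alpha$ cover $Y$, by Proposition~\ref{prop:enough}(b). The intersection $Y_\alpha\cap Y_\beta$ is clopen in $Y_\alpha\times_XY_\beta$. It therefore comes from a clopen subset of the fs product $\mf{W}_\alpha\times_\mf{X}\mf{W}_\beta$, whose two projections are open immersions by Lemma~\ref{lem:ff}. The uniqueness in that lemma gives the cocycle condition. So the $\mf{W}_\alpha$ glue to a Kummer \'etale $\mf{Y}\to\mf{X}$ with generic fiber $Y$. Finally, $Y\to X$ is partially proper, and by \cite[Lemma~2.11]{ALY} this implies that $\mf{Y}_k\to\mf{X}_k$ satisfies the valuative criterion of properness.
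\end{proof}

\section{Unramified coverings of smooth spaces}

From now on $K$ is algebraically closed. Normalizations of models of reduced spaces are then finite \cite[Lemma~4.1, Remark~4.3]{ALY}, so $\eta$-normal models are cofinal.

\subsection{Statement of the result}

\begin{thm}\label{thm:stable}
Let $X$ be a smooth qcqs rigid $K$-space. There is a model $\mf{X}_0$ of $X$ such that $u\colon\Cov_{\mf{X}_k}\to\Cov_X^\ur$ is an equivalence for every $\eta$-normal model $\mf{X}$ dominating $\mf{X}_0$.
\end{thm}

We use Temkin's altered local uniformization \cite[Corollary~3.3.2]{Temkin}: there is a surjective \'etale morphism $X'\to X$ such that $X'$ has an affine strictly semistable model $\mf{X}'$. Locally, $X'$ gives a finite Galois covering over which all unramified coverings extend to a fixed model. Whether the extensions descend is decided on finitely many fixed loci, and these do not depend on the covering.

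\subsection{The proof}

\begin{prop}\label{prop:local}
For every $x\in X$ there is a formal scheme $\mf{U}'$, \'etale over some model of $X$, such that $x$ lies in the image of $\mf{U}'_\eta$ and the pullback of every unramified de Jong covering of $X$ has enough sections over $\mf{U}'$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite covering which maps to $\mf{X}'$.}
Choose a point $x'\in X'$ over $x$ and a finite Galois extension of $\cH(x)$, with group $G_0$, which contains $\cH(x')$. It spreads out to a finite \'etale $G_0$-torsor $W_0\to U_0$ over an affinoid neighborhood of $x$. Let $w\in W_0$ be a point over $x$ whose valuation extends that of $x'$, and let $G\subseteq G_0$ be its inertia group. The \'etale map $X'\times_XW_0\to W_0$ has a point over $w$ with the same completed residue field. So it has a section over a quasi-compact open neighborhood $W_1$ of $w$.

Let $\mf{U}_0$ be an $\eta$-normal model of $U_0$ which is open in a model of $X$, and let $\mf{W}_0$ be its normalization in $W_0$. By flattening \cite[\S5]{BL}, the $\mf{W}_0$ obtained in this way are cofinal among models of $W_0$. Moreover, $(W_0,\cO^+)$ is the limit of its models. So for $\mf{U}_0$ fine enough, $W_1$ comes from an open subset of $\mf{W}_0$, and $G$ is the stabilizer of a geometric point $w_0$ over $\spe(w)$. Let $u_0$ be the image of $w_0$ in $\mf{U}_0$.

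Since $\mf{W}_0/G_0=\mf{U}_0$, the group $G_0$ acts transitively on the geometric fiber over $u_0$. Over a suitable affine \'etale neighborhood $\mf{U}$ of $u_0$, the finite formal scheme $\mf{W}_0$ splits into pieces indexed by this fiber. Let $\mf{W}$ be the piece containing $w_0$. It is affine and $\eta$-normal, the map $\mf{W}_\eta\to\mf{U}_\eta$ is a $G$-torsor, and $w_0$ is the only point over $u_0$. After shrinking $\mf{U}$, the space $\mf{W}_\eta$ maps to $W_1$, and hence to $X'$ over $X$. As $\mf{X}'$ is affine and $\cO(\mf{W})=\cO^+(\mf{W}_\eta)$, this map extends to $\mf{W}\to\mf{X}'$.

For $g\in G$, let $F_g$ be the connected component through $w_0$ of the fixed locus of $g$ on $\mf{W}_k$. Let $\mf{U}'\subseteq\mf{U}$ be the complement of the images of all other components of these fixed loci. It is an open neighborhood of $u_0$, so $x$ lies in the image of $\mf{U}'_\eta$.

\emph{Step 2: stabilizers act trivially.}
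Let $Y\to X$ be an unramified de Jong covering. By Proposition~\ref{prop:enough}(a), its pullback has enough sections over $\mf{X}'$, and hence over $\mf{W}$. Lemma~\ref{lem:represent} gives a $G$-equivariant \'etale model $\mf{Y}\to\mf{W}$ of $Y\times_X\mf{W}_\eta$ whose special fiber is a geometric covering.

We show that $G$ acts trivially on the fiber of $\mf{Y}_k$ at $w_0$. Let $L$ be a completed algebraic closure of $\cH(x)$, and let $\ov{w}\colon\Spa(L,L^+)\to\mf{W}_\eta$ be a geometric point over $w$ specializing to $w_0$. Specialization identifies the fiber of $\mf{Y}_\eta$ at $\ov{w}$ with the fiber of $\mf{Y}_k$ at $w_0$. Lift $g\in G$ to an element $\gamma$ of the inertia group of $L^+$. It fixes the image of $\ov{w}$ in $\mf{U}_\eta$, because $\mf{U}\to\mf{U}_0$ is \'etale, so $\gamma\ov{w}=g\ov{w}$. It also fixes each point $\ov{y}$ of the geometric fiber of $Y$, because $Y$ is unramified. Hence $g(\ov{y},\ov{w})=\gamma(\ov{y},\ov{w})$. Since $\gamma$ acts trivially on the residue field of $L^+$, this point has the same specialization as $(\ov{y},\ov{w})$.

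Thus $g$ is an automorphism of the geometric covering $\mf{Y}_{F_g}\to F_g$ which is trivial on one fiber. As $F_g$ is connected, it is the identity \cite[Lemma~7.4.1]{BS}. Consequently, for every geometric point of $\mf{W}_k$ over $\mf{U}'$, its stabilizer acts trivially on the fiber of $\mf{Y}_k$.

\emph{Step 3: descent.}
Take a point of $Y\times_X\mf{U}'_\eta$ and lift it to $\mf{Y}_\eta$. Let $y_1$ be a geometric point over its specialization, with images $w_1$ in $\mf{W}$ and $u_1$ in $\mf{U}'$. Let $H$ be the stabilizer of $w_1$. Over an \'etale neighborhood $\mf{V}$ of $u_1$ we split off, as in Step~1, a piece $\mf{W}_1$ of $\mf{W}$ whose only point over $u_1$ is $w_1$ and whose generic fiber is an $H$-torsor over $\mf{V}_\eta$.

As $\mf{V}$ varies, these pieces are cofinal among \'etale neighborhoods of $w_1$. So we may assume that $\mf{Y}$ has a section over $\mf{W}_1$ through $y_1$. By Step~2, all its $H$-conjugates pass through $y_1$. After shrinking $\mf{V}$, the section is therefore $H$-equivariant. On generic fibers it descends to a section of $Y$ over $\mf{V}_\eta$ whose image contains the given point.
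\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Finitely many of the spaces $\mf{U}'_\eta$ of Proposition~\ref{prop:local} cover $X$. Let $\mf{X}_0$ dominate the corresponding models, and let $\mf{X}$ be an $\eta$-normal model dominating $\mf{X}_0$. The pullbacks of the $\mf{U}'$ form an \'etale cover of $\mf{X}$. So every unramified de Jong covering has enough sections over $\mf{X}$, and it lies in the essential image of $u$ by Lemma~\ref{lem:represent}. Conversely, $u$ takes geometric coverings to de Jong coverings \cite[Theorem~3.6]{ALY}, and these are unramified. Full faithfulness is Lemma~\ref{lem:ff}.
\end{proof}

\section{Finite generation}

We keep the assumption that $K$ is algebraically closed.

\begin{thm}\label{thm:fg}
For a connected qcqs rigid $K$-space $X$, the group $\pi_1^{\dJ,\tm}(X/K)$ is topologically finitely generated.
\end{thm}

In residue characteristic zero all wild inertia groups are trivial, so this includes Corollary~\ref{intro:char0}. The proof uses the corresponding result for finite coverings \cite[Theorem~B]{AHLS}: for a connected qcqs rigid $K$-space $W$, the profinite group $\pi_1^\tm(W/K)$ classifying finite \'etale coverings tame relative to $K$ is topologically finitely generated. The next proposition allows us to apply it.

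\begin{prop}\label{prop:uniform}
Let $X$ be a qcqs rigid $K$-space. There are finitely many connected affinoids $W_a$ and a surjective morphism $\coprod W_a\to X$ such that every tame de Jong covering of $X$ becomes a disjoint union of finite \'etale coverings over each $W_a$.
\end{prop}

\begin{proof}
We reduce to the semistable case as in \cite{AHLS}. We may assume that $X=\Spa(A)$ is affinoid. The ring $A$ is excellent. By Gabber's local uniformization theorem \cite[Exp.~VII, Th\'eor\`eme~1.1]{ILO}, there is a proper surjection $P\to\Spec(A)$ which, Zariski locally on $P$, factors through regular $A$-schemes of finite type. The analytifications of these regular schemes are smooth over $K$, and $P^{\rm an}$ is quasi-compact. So finitely many smooth affinoids jointly surject onto $X$.

Temkin's theorem now gives a surjection $X'\to X$, where $X'$ has a quasi-compact strictly semistable model. Cover $X'$ by finitely many connected affinoid opens $W_a$, each contained in the tube of an irreducible component, and apply Theorem~\ref{thm:tube}(b).
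\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
We follow the descent argument of \cite[Exp.~IX, \S5]{SGA1}. Let $F$ be a geometric fiber functor on $\Cov^\tm_{X/K}$, and let $\Pi$ be its automorphism group. Take $W_a$ as in Proposition~\ref{prop:uniform}. For each $a$, choose a geometric point of $W_a$ and an isomorphism of the resulting fiber functor on $\Cov^\tm_{X/K}$ with $F$.

For $Y\in\Cov^\tm_{X/K}$, the pullback $Y_{W_a}$ is a disjoint union of finite \'etale coverings tame relative to $K$. We therefore obtain continuous homomorphisms $\pi_1^\tm(W_a/K)\to\Pi$.

Each $W_a\times_XW_b$ is qcqs, so it has finitely many connected components $C$. Choose a geometric point of $C$. Join its image in $W_a$ to the base point by an isomorphism of fiber functors on de Jong coverings of $W_a$, and do the same in $W_b$. This gives two identifications of its fiber functor with $F$, which differ by an element $\gamma_C\in\Pi$.

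Let $\Gamma\subseteq\Pi$ be generated by the $\gamma_C$ and by the images of finite sets of topological generators of the groups $\pi_1^\tm(W_a/K)$. Let $Y\in\Cov^\tm_{X/K}$ be connected, and let $E\subseteq F(Y)$ be a $\Gamma$-orbit. By continuity $E$ is stable under $\pi_1^\tm(W_a/K)$, so it is the fiber of a clopen subspace $Y_a\subseteq Y_{W_a}$. Since $E$ is stable under $\gamma_C$, the pullbacks of $Y_a$ and $Y_b$ to $C$ have the same fiber at one point. They are therefore equal.

It follows that $\coprod[Y_a]$ is a union of fibers of the proper surjection $\coprod[Y_{W_a}]\to[Y]$. Its image is a non-empty clopen subset of $[Y]$ with fiber $E$, and so $E=F(Y)$. Thus $\Gamma$ acts transitively on the fiber of every connected object. The stabilizers of points of such fibers form a basis of open subgroups of $\Pi$, so the finitely generated group $\Gamma$ is dense.
\end{proof}

\end{document}
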